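# Efficient estimation from the m largest values per block of a time series

Claude

*Autonomous unpublished manuscript*

**Abstract.** The classical likelihood for the $m$ largest values in a block is wrong when extremes cluster. Bücher and Haufs recently corrected the resulting estimator for $m=2$ and Fréchet margins. We treat every $m$, the full generalized extreme value (GEV) family and every cluster law. Our estimator needs no declustering, bias correction or auxiliary block size. It is asymptotically normal and attains the semiparametric efficiency bound. It is never worse than block-maxima maximum likelihood, loses nothing under independence, and has shape variance $O(1/m)$. The key result is that max-stability generates all estimating equations that are insensitive to the cluster law.

## 1. Introduction

The $m$-largest method estimates the law of a block maximum from the $m$ largest values in each block [24, 20, 21]. Its likelihood assumes independent events. For a time series, the limit law of these values involves an unknown, infinite-dimensional cluster law [25, 17, 14]. How much information do the extra order statistics then carry, and how can it be extracted?

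**Previous results.** For $m=1$, asymptotic normality is known for GEV maximum likelihood with independent data [11]. For time series it is known for Fréchet maximum likelihood [4, 5] and probability weighted moments [6].

For $m>1$ and dependent data, the best result I know is due to Bücher and Haufs [2]. For $m=2$ and Fréchet margins, they show that the classical estimator is generally inconsistent. They correct it using an auxiliary estimator of a cluster probability, which is assumed to converge faster than the main estimator. Under strong dependence, their scale estimator has larger variance than the one based on maxima alone. They leave $m\ge3$ and the three-parameter GEV family open. I know of no efficiency bound with unknown cluster law for any $m\geq2$.

**New results.**

- Theorem 1 gives an asymptotically normal estimator and a consistent variance estimator. It covers every $m$, every shape and every cluster law, with disjoint or sliding blocks.
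- Theorems 2 and 3 show that the estimator is semiparametrically efficient. The cluster law may be singular or discrete.
- Theorem 4 quantifies the gain from increasing $m$.
- Proposition 5 shows that, given the auxiliary information used in [2], the method is at least as efficient as the estimator of [2].

**Scope.** These are first-order results with negligible block bias; finite-sample performance is not studied. The lower bound concerns estimators that see the $m$ largest values of disjoint blocks. In the three-parameter model it requires shape $\gamma>-1$, and a differentiability assumption at the single value $\gamma=0$.

**Borrowed ideas.** The estimator is a generalized method of moments estimator [12] with ridge weights [7]. That a spanning family of moments yields efficiency is a known principle [8, 18]; the work here is to prove spanning. Stability of Poisson processes under superposition is studied in [10]. Section 5 uses a point-process version of the max-stable Ornstein–Uhlenbeck semigroup [9].

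## 2. Model, estimator and results

### 2.1 The limit model

In the *GEV model*, $\theta=(\mu,\sigma,\gamma)$ and
$$\Lambda_\theta(x)=\{1+\gamma(x-\mu)/\sigma\}_+^{-1/\gamma},$$
with the usual limit at $\gamma=0$. In the *Fréchet model*, $\theta=(\alpha,\sigma)$ and $\Lambda_\theta(x)=(x_+/\sigma)^{-\alpha}$. Let $q_\theta$ be the inverse of $\Lambda_\theta$ on $(0,\infty)$. Both maps act coordinatewise on vectors.

A *cluster law* $Q$ is any law of a sequence $1=\eta_1\le\eta_2\le\cdots$ in $[1,\infty]$ that tends to infinity. Let $\Gamma_1<\Gamma_2<\cdots$ be a unit-rate Poisson process with independent marks $\eta^i\sim Q$. Let $T=(T_1\le\dots\le T_m)$ be the $m$ smallest of the numbers $\Gamma_i\eta^i_j$. Define $P_{\theta,Q}$ as the law of $X=q_\theta(T)$. Note that $T_1=\Gamma_1$, that $T_m\le\Gamma_m$, and that $T$ depends only on the first $m$ marked points.

This is the Mori–Hsing form of point-process limits for extremes of strongly mixing stationary sequences [17, 13]. For $m=2$ and Fréchet margins it is exactly the family in [2], with their $\rho(x)=\int_x^1Q(u\eta_2>1)\,du$. Independence corresponds to $\eta_2=\infty$. The *cluster size* is $K=\#\{j:U\eta_j\le1\}$, where $U$ is uniform on $(0,1)$ and independent of $\eta\sim Q$.

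Let $x\oplus x'$ be the ordered vector of the $m$ largest entries of $x$ and $x'$ together. Superposing Poisson processes shows that, for independent $X^1,X^2,\ldots\sim P_{\theta,Q}$,
$$\Lambda_\theta(X_1)\sim\mathrm{Exp}(1),\qquad s\Lambda_\theta(X^1\oplus\dots\oplus X^s)\overset d=\Lambda_\theta(X).\tag{1}$$
These identities do not involve $Q$. We use them for $s=2$ and $s=3$.

### 2.2 The estimator

Fix sequences $w_j\in C_c^\infty(0,\infty)$ and $\phi_j\in C_c^\infty((0,\infty)^m)$, extended by zero, with two properties.

- Every $C_c^\infty$ function is a $C^1$-limit of linear combinations of the relevant sequence, with supports in a fixed compact set.
- For some $C$, the $j$th functions are supported where all coordinates lie in $[(j+1)^{-C},(j+1)^C]$, and their derivatives of orders $0,\dots,m+1$ are bounded by $(j+1)^C$.

Any sequence with the first property acquires the second if its terms are repeated often enough.

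For a law $P'$ on ordered $m$-vectors, with $X,X^1,X^2,X^3$ independent and distributed as $P'$, put
$$\psi_{1j}(\theta,P')=Ew_j(\Lambda_\theta(X_1))-\int_0^\infty w_j(t)e^{-t}dt,$$
$$\psi_{sj}(\theta,P')=E\phi_j\big(s\Lambda_\theta(X^1\oplus\dots\oplus X^s)\big)-E\phi_j(\Lambda_\theta(X)),\qquad s=2,3.$$
Stack these for $j\le J$ into a vector $\psi$. By (1), $\psi(\theta,P_{\theta,Q})=0$.

Write $\psi(\theta,P')=\int\kappa_\theta\,dP'^{\otimes3}$ with $\kappa_\theta$ symmetric. As functions of $(\theta,P')$, define
$$\dot\psi(x)=3\Big\{\int\kappa_\theta(x,\cdot,\cdot)\,dP'^{\otimes2}-\psi\Big\},\qquad D=\partial_\theta\psi,\qquad \Omega=\int\dot\psi\dot\psi^\top dP',$$
$$W=(\Omega+J^{-1}\mathrm{Id})^{-1},\qquad A=-(D^\top WD)^{-1}D^\top W.$$

We observe $\xi_1,\dots,\xi_n$ from a stationary series. Let $Z_t$ be the $m$ largest of $\xi_{t+1},\dots,\xi_{t+r}$. Put
$$\mathbb P_{n,i}=\delta_{Z_{(i-1)r}}\ \ \text{(disjoint blocks)},\qquad \mathbb P_{n,i}=\frac1r\sum_{t=(i-1)r}^{ir-1}\delta_{Z_t}\ \ \text{(sliding blocks)}.$$
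Let $k\sim n/r$ be the number of these measures that are observed, and let $\mathbb P_n=k^{-1}\sum_{i\le k}\mathbb P_{n,i}$.

As in [19], take a pilot $\tilde\theta$ that matches $q_\theta(t)$ to the empirical $e^{-t}$-quantile of the maxima. Use $t=\frac12,1,2$ in the GEV model and $t=1,2$ in the Fréchet model. The estimator is
$$\boxed{\ \hat\theta=\tilde\theta+A(\tilde\theta,\mathbb P_n)\,\psi(\tilde\theta,\mathbb P_n).\ }$$
Its value is arbitrary where this expression is undefined. With $\hat f=A\dot\psi$ evaluated at $(\tilde\theta,\mathbb P_n)$, the variance estimator is
$$\hat V=\frac1k\sum_{|i-j|\le2}(\mathbb P_{n,i}\hat f)(\mathbb P_{n,j}\hat f)^\top.$$

### 2.3 Results

Let $\theta_0=(0,1,\gamma_0)$ with any $\gamma_0\in\mathbb R$, or $\theta_0=(\alpha_0,1)$ in the Fréchet model. Put $P=P_{\theta_0,Q}$. Let $r,k\to\infty$, and let $\alpha_{\rm mix}$ denote the strong mixing coefficients. Assume that for some $\delta>0$, $a_n>0$ and $b_n$ (with $b_n=0$ in the Fréchet model):

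**(A1)** $\sup_u\big|\Pr\{(Z_0-b_n)/a_n<u\}-P(X<u)\big|=O(k^{-1/2-\delta})$, with coordinatewise inequalities.

**(A2)** $\alpha_{\rm mix}(r)=O(k^{-1-\delta})$.

If the series is strongly mixing and its normalized top $m$ values converge weakly to $P$, both conditions hold whenever $k$ grows slowly enough. Indeed, $P$ has continuous margins, so the distribution functions converge uniformly. No moment conditions are needed.

The estimator is affine equivariant (scale equivariant in the Fréchet model). We therefore state results for the normalized data $(\xi_t-b_n)/a_n$. Section 3 constructs a centred function $f_*\in L^2(P)$, and we put $\Sigma=Ef_*f_*^\top$.

**Theorem 1 (time series).** Assume (A1) and (A2). Let $J\to\infty$ with $J=k^{o(1)}$.

1. For disjoint blocks, $\sqrt k(\hat\theta-\theta_0)\rightsquigarrow N(0,\Sigma)$, and $\hat V\to\Sigma$ in probability.
2. For sliding blocks, there are deterministic matrices $V_n\preceq\Sigma+o(1)$ such that $\hat V-V_n\to0$ in probability. The bounded Lipschitz distance between the law of $\sqrt k(\hat\theta-\theta_0)$ and $N(0,V_n)$ tends to zero.

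Let $\mathcal O\subset L_0^2(P)$ be the closed span of all $\dot\psi_{sj}$ at $(\theta_0,P)$. The subscript $0$ denotes mean zero. For bounded $g$ with $\int g\,dQ=0$, the perturbation $(1+\epsilon g)Q$ has score
$$\tau_g=E\Big[\sum_{i\le m}g(\eta^i)\,\Big|\,T\Big].$$
Let $\mathcal T$ be the closure of the space of these scores.

**Theorem 2 (completeness).** For every $m$ and every $Q$, the space $\mathcal O$ is the orthogonal complement of $\mathcal T$ in $L_0^2(P)$.

For the lower bound, consider the ideal experiment of $k$ independent observations from $P_{\theta,Q}$. A *path with direction $h$* is a family $P_{\theta_\epsilon,Q_\epsilon}$ that is differentiable in quadratic mean (DQM) at $P$ and has $\theta_\epsilon=\theta_0+\epsilon h+o(\epsilon)$. An estimator is *regular* if its error, multiplied by $\sqrt k$, has the same limit law along all paths at $\epsilon=k^{-1/2}$.

**Theorem 3 (efficiency).** Let $m$ and $Q$ be arbitrary. In the GEV model, assume $\gamma_0>-1$. If $\gamma_0=0$, assume also that $\gamma\mapsto P_{(0,1,\gamma),Q}$ is DQM at $0$. The Fréchet model needs no assumption.

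In the ideal experiment, $\hat\theta$ is regular with limit law $N(0,\Sigma)$. The limit law of every regular estimator is the convolution of $N(0,\Sigma)$ with another probability law.

The theorem allows infinite information in one direction, in which case $\Sigma$ is singular.

**Theorem 4 (size of the gain).** Assume the hypotheses of Theorem 3 for each $m$ concerned, and write $\Sigma^{(m)}$ for $\Sigma$.

**(a)** $\Sigma^{(m+1)}\preceq\Sigma^{(m)}$. If (A1) and (A2) hold for the top $M$ values, the disjoint-block differences $\sqrt k(\hat\theta^{(m)}-\hat\theta^{(m+1)})$, $m<M$, are asymptotically independent, with laws $N(0,\Sigma^{(m)}-\Sigma^{(m+1)})$.

**(b)** Consider the Fréchet model, or the GEV model with $\gamma_0>-1/2$. For every $Q$, $\Sigma^{(1)}$ is the inverse Fisher information of a block maximum. If $\eta_2=\infty$ almost surely, $\Sigma^{(m)}$ is the inverse Fisher information of the classical $m$-largest likelihood.

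**(c)** If $EK^3<\infty$, the shape entry of $\Sigma^{(m)}$ is $O(1/m)$ as $m\to\infty$.

**(d)** In the Fréchet model with discrete $Q$,
$$\Sigma^{(m)}_{\alpha\alpha}=\frac{\alpha_0^2}{\min_{b\in\mathbb R}\int_0^\infty(\log t-b)^2\Pr(T_m>t)\,dt}.$$
If $EK<\infty$, this is asymptotic to $\alpha_0^2EK/m$.

Discrete cluster laws include those of ARMAX, moving-maximum and heavy-tailed linear processes. Under independence, (d) equals $\alpha_0^2/\{m(1+\sum_{j>m}j^{-2})\}$:

| $m$ | 1 | 2 | 5 | 10 |
|---|---|---|---|---|
| $\Sigma_{\alpha\alpha}/\alpha_0^2$ | 0.608 | 0.358 | 0.169 | 0.091 |

The first two entries are the disjoint-block values in [4] and [2]. Part (a) supplies the null distribution for choosing $m$ by parameter stability, as Wadsworth [23] does for thresholds.

The estimator of [2] also uses an outside estimate $\hat\rho_0$ of $\rho_0=\Pr(K=1)$. We can use it too, by appending to $\psi$ the coordinates
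$$Ew_j(\Lambda_\theta(X_2))-\int_0^\infty w_j(t)(1-\hat\rho_0+\hat\rho_0t)e^{-t}dt,\qquad j\le J.\tag{2}$$

**Proposition 5.** Consider the Fréchet model with $m=2$ and disjoint blocks. If $\hat\rho_0-\rho_0=O_p(k^{-1/2-\delta})$, Theorem 1 holds for the augmented estimator with a limit covariance $\Sigma'$. For every $Q$, $\Sigma'$ is at most $\Sigma$ and at most the limit covariance of the bias-corrected disjoint-block estimator of [2].

## 3. The limiting influence function

In this section all quantities are evaluated at $(\theta_0,P)$. Norms and inner products of functions are those of $L^2(P)$.

Let $\zeta_h(t)$ be the derivative of $\log\Lambda_\theta(x)$ in direction $h$, at $\theta=\theta_0$ and $x=q_{\theta_0}(t)$. In the GEV model, with $\gamma=\gamma_0$,
$$\zeta_h(t)=h_\mu t^\gamma+h_\sigma\frac{1-t^\gamma}{\gamma}-h_\gamma\Big(\frac{\log t}{\gamma}+\frac{1-t^\gamma}{\gamma^2}\Big).\tag{3}$$
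At $\gamma=0$ this is $h_\mu-h_\sigma\log t+\frac12h_\gamma\log^2t$. In the Fréchet model, $\zeta_h(t)=\alpha_0h_\sigma+(h_\alpha/\alpha_0)\log t$.

Row $(1,j)$ of $Dh$ is $\int w_j'(t)\,t\zeta_h(t)e^{-t}dt$. If all these rows vanish, then $t\zeta_h(t)e^{-t}$ is constant, hence zero, and so $h=0$. Thus $D$ has full column rank for all $J\ge J_0$, say.

Put $\mathcal I_J=D^\top WD$. Then
$$h^\top\mathcal I_Jh=\sup_c\{2c^\top Dh-\|c^\top\dot\psi\|^2-|c|^2/J\}.$$
As $J\to\infty$, this increases to
$$\mathcal I(h)=\sup_c\{2c^\top Dh-\|c^\top\dot\psi\|^2\}\in[0,\infty],\tag{4}$$
where $c$ now ranges over all finitely supported coefficient sequences. The set $H=\{h:\mathcal I(h)<\infty\}$ is a linear subspace.

Let $f_J=A\dot\psi$. For a vector $y$, define the convex set
$$\mathcal C_y=\{c^\top\dot\psi:\ c\text{ finitely supported},\ D^\top c=-y\}.$$

**Lemma 6.** The functions $f_J$ converge in $L^2(P)$ to a limit $f_*$. For each $y$, $y^\top f_*$ is the element of least norm in the closure of $\mathcal C_y$, and
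$$\|y^\top f_*\|^2=\sup_{h\in H}\{2y^\top h-\mathcal I(h)\}.\tag{5}$$

*Proof.* The vector $c=A^\top y$ minimizes $\|c^\top\dot\psi\|^2+|c|^2/J$ subject to $D^\top c=-y$. The minimum is $y^\top\mathcal I_J^{-1}y$, and it decreases to $\inf_{f\in\mathcal C_y}\|f\|^2$. Hence $y^\top f_J$ is a norm-minimizing sequence in a convex set. It converges to the least-norm element of the closure.

Next, $y^\top\mathcal I_J^{-1}y=\max_h\{2y^\top h-h^\top\mathcal I_Jh\}$, which gives "$\ge$" in (5). The maximizers $h_J=\mathcal I_J^{-1}y$ are bounded. Along a subsequence $h_J\to h$, and monotonicity in $J$ gives $\mathcal I(h)\le\liminf h_J^\top\mathcal I_Jh_J$ along that subsequence. This gives "$\le$". ∎

## 4. Proof of Theorem 1

We write $\tilde O$ for a bound that holds up to a factor $J^C$. Such factors are $k^{o(1)}$.

**Step 1: a variance bound.** If $|i-j|\ge3$, the measures $\mathbb P_{n,i}$ and $\mathbb P_{n,j}$ use observations at least $r$ apart. The covariance inequality for strong mixing therefore gives, for bounded $f$,
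$$\operatorname{Var}(\sqrt k\,\mathbb P_nf)\le5\operatorname{Var}f(Z_0)+4k\alpha_{\rm mix}(r)\|f\|_\infty^2.\tag{6}$$
Let $e_n(u)=(\mathbb P_n-P)\{x<u\}$. By (6), (A1) and (A2),
$$\sup_uEe_n(u)^2=O(1/k).\tag{7}$$
The limit density of the maximum is positive at the pilot's quantiles. Hence (7) and Chebyshev's inequality give $\tilde\theta-\theta_0=O_p(k^{-1/2})$.

**Step 2: the kernels.** Call a function of $d$ ordered vectors *tame* if it can be written as
$$\int\prod_{i=1}^d1(x^i<u^i)\,\varrho(du^1,\dots,du^d),\qquad u^i\in(-\infty,\infty]^m,$$
for a signed measure $\varrho$ of total variation $\tilde O(1)$. Tameness is preserved by sums, by products, and by integrating out an argument against a probability measure.

Every $g\in C_c^\infty(\mathbb R^m)$ satisfies
$$g(x)=(-1)^m\int1(x<u)\,\partial_1\cdots\partial_mg(u)\,du.$$
Moreover, $x^1\oplus\dots\oplus x^s<u$ means that, for each $j$, fewer than $j$ of the entries are at least $u_j$. The indicator of this event is a fixed polynomial in the indicators $1(x^i_l<u_j)$.

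On the set $\{J^{-C}\le\Lambda_\theta\le J^C\}$, each derivative of $\Lambda_\theta(x)$ in $(\theta,x)$ is $\tilde O(1)$, uniformly for $\theta$ near $\theta_0$. It follows that $\kappa_{\theta_0}$ and $\partial_\theta\kappa_{\theta_0}$ are tame. It also follows that $\kappa_\theta$ and its first two $\theta$-derivatives are uniformly $\tilde O(1)$.

The integral of a tame function against $\mathbb P_n^{\otimes d}$ equals
$$\int\prod_i\{P(X<u^i)+e_n(u^i)\}\,d\varrho.$$
By (7), the terms linear in $e_n$ are $\tilde O_p(k^{-1/2})$, and the higher-order terms are $\tilde O_p(k^{-1})$.

**Step 3: linearization.** Apply Step 2 to $\psi$, $D$ and $\Omega$, and expand in $\theta$. Quantities without arguments are evaluated at $(\theta_0,P)$. We obtain
$$\psi(\tilde\theta,\mathbb P_n)=\mathbb P_n\dot\psi+D(\tilde\theta-\theta_0)+\tilde O_p(k^{-1}),$$
and the estimates of $D$ and $\Omega$ have errors $\tilde O_p(k^{-1/2})$.

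Both $W$ and its estimate have norm at most $J$, and $\mathcal I_J^{-1}$ is bounded. So $A$ is also estimated with error $\tilde O_p(k^{-1/2})$. Since $AD=-\mathrm{Id}$,
$$\sqrt k(\hat\theta-\theta_0)=\sqrt k\,\mathbb P_nf_J+o_p(1).\tag{8}$$

**Step 4: normal approximation.** The function $f_J$ is tame, so (A1) gives $E\sqrt k\,\mathbb P_nf_J=\tilde O(k^{-\delta})\to0$. For fixed $J'\ge J_0$, the function $|f_J-f_{J'}|^2$ is also tame. By (6), (A1) and Lemma 6,
$$\limsup_nE|\sqrt k\,\mathbb P_n(f_J-f_{J'})|^2\le5\|f_*-f_{J'}\|^2.\tag{9}$$
The right side tends to zero as $J'\to\infty$. It therefore suffices to treat a fixed bounded function $f=f_{J'}$.

Split $1,\dots,k$ into groups of length $\lfloor k^{1/3}\rfloor$, separated by two omitted indices. The omitted centred terms are negligible, as in (6). By the Volkonskii–Rozanov inequality, replacing the groups by independent copies changes the characteristic function by $O(k\alpha_{\rm mix}(r))=o(1)$. The covariance changes by the same order. Each normalized group sum is bounded by $O(k^{-1/6})$. Lindeberg's theorem thus applies along every subsequence on which the covariance converges.

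This proves the normal approximation, with $V_n=\operatorname{Cov}(\sqrt k\,\mathbb P_nf_J)$.

**Step 5: the covariance.** Consider disjoint blocks and $f=f_{J'}$. Fix $u=q_{\theta_0}(t)$ with $t>0$. For each fixed integer $p$,
$$\Pr(Z_{0,1}\le u)\le\Pr(\xi_1\le u)^p+p\,\alpha_{\rm mix}(\lfloor r/p\rfloor).$$
The left side tends to $e^{-t}>0$ and $p$ is arbitrary. Hence $\Pr(\xi_1>u)\to0$ for the normalized data.

Deleting the last $l$ observations of a block changes $Z_0$ with probability at most
$$l\Pr(\xi_1>u)+\Pr(Z_{0,m}\le u).$$
For fixed $l$, this vanishes as $n\to\infty$ and then $t\to\infty$. So the entries of $\operatorname{Cov}(f(Z_0),f(Z_r))$ are asymptotically bounded by $4\alpha_{\rm mix}(l)\|f\|_\infty^2$ for every $l$, and tend to zero. The remaining lags contribute $O(k\alpha_{\rm mix}(r))$. Together with (9), this gives $V_n\to\Sigma$.

The sliding mean is an average of $r$ time shifts of the disjoint mean with the same $k$. By stationarity and convexity, its covariance is no larger.

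**Step 6: variance estimation.** Steps 2 and 3 give $\|\hat f-f_J\|_\infty=\tilde O_p(k^{-1/2})$. So we may replace $\hat f$ by $f_J$ in $\hat V$. The resulting matrix has mean $V_n+o(1)$. Its entries have variance $\tilde O(k^{-1}+\alpha_{\rm mix}(r))$, which tends to zero. ∎

## 5. Proof of Theorem 2

The proof represents pooling by an operator $R$. For $f\perp\mathcal T$, we solve $(R-1)\Phi=f$ approximately, after an averaging step. The difficulty is that $\Phi$ must be a function of $T$ alone.

Let $\Xi=\sum_i\delta_{(\Gamma_i,\eta^i)}$. This is a Poisson process with intensity $\nu=dv\otimes Q$. Write $z=(v,\eta)$ and $sz=(sv,\eta)$. Identify $L^2(P)$ with the subspace $L^2(T)$ of $L^2(\Xi)$.

We use two standard facts [15, Theorems 4.1 and 18.10]. First, the Mecke equation gives
$$E\sum_{i\le m}G(\eta^i,\Xi)=\int E\big[G(\eta,\Xi+\delta_z)1(v<\Gamma_m)\big]\,\nu(dz).\tag{10}$$
Second, every $F\in L^2(\Xi)$ has an orthogonal chaos expansion
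$$F=EF+\sum_{p\ge1}I_p(F_p),\qquad\|I_p(F_p)\|^2=p!\,\|F_p\|^2_{L^2(\nu^p)}.$$
Here $F_p(z_1,\dots,z_p)=E\nabla_{z_1}\cdots\nabla_{z_p}F/p!$ and $\nabla_zF=F(\Xi+\delta_z)-F(\Xi)$.

**Step 1: the semigroup.** For real $s\ge1$, define
$$R_sF(\omega)=s\,EF(s\omega+\Xi_s'),$$
where $\Xi'_s$ is an independent Poisson process of intensity $(1-1/s)\nu$. Since $s\Xi+\Xi_s'\overset d=\Xi$, the operator $R_s$ has norm at most $s$. It preserves $L^2_0(T)$, because $T(s\omega+\Xi_s')$ depends on $\omega$ only through $T(\omega)$. The formula for the kernels gives
$$(R_sF)_p(z_1,\dots,z_p)=sF_p(sz_1,\dots,sz_p).\tag{11}$$

Thus $R_sR_t=R_{st}$, and the semigroup is strongly continuous. On the $p$th chaos, $R_s$ is $s^{1-p/2}$ times a unitary dilation. These dilations tend weakly to zero as $s\to\infty$, as one checks on kernels whose $v$-coordinates lie in a compact subset of $(0,\infty)$. So on the chaoses of order at least two, the $R_s$ are contractions that tend weakly to zero.

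**Step 2: what $\mathcal O$ contains.** By their definition,
$$\dot\psi_{1j}=w_j(T_1)-Ew_j(T_1),\qquad\dot\psi_{sj}=(R_s-1)\{\phi_j(T)-E\phi_j(T)\}.$$
By density, $\mathcal O$ contains $L^2_0(T_1)$. It also contains $(R_s-1)L_0^2(T)$ for $s=2,3$.

For $F\in L^2_0(T)$, consider the map $x\mapsto R_{e^x}F$ from $[0,\infty)$ into $L_0^2(T)/\mathcal O$. It is continuous and has the incommensurable periods $\log2$ and $\log3$, so it is constant. Hence
$$(R_s-1)L_0^2(T)\subset\mathcal O\qquad\text{for all }s\ge1.\tag{12}$$

Differentiating $\psi(\theta_0,P_{\theta_0,(1+\epsilon g)Q})=0$ shows that $\mathcal O\perp\mathcal T$. Now fix $f\in L_0^2(T)$ with $f\perp\mathcal T$. It remains to prove that $f\in\mathcal O$.

**Step 3: the first kernel of $f$.** Adding a point with $v\ge\Gamma_m$ does not change $T$. By Cauchy–Schwarz,
$$f_1(z)^2\le2\Pr(\Gamma_m>v)\Big\{E[f(\Xi+\delta_z)^21(v<\Gamma_m)]+\|f\|^2\Big\}.$$
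By (10), the first term in braces has $\nu$-integral $m\|f\|^2$. Since $\Pr(\Gamma_m>v)\le Ce^{-3v/4}$,
$$\int e^{v/2}f_1^2\,d\nu<\infty.\tag{13}$$

Using (10) again, together with $\int g\,dQ=0$, we get
$$0=\langle f,\tau_g\rangle=\int g(\eta)f_1(v,\eta)\,d\nu.$$
So $\int_0^\infty f_1(v,\eta)dv$ is $Q$-almost surely constant. The function $T_1-1$ belongs to $\mathcal O$ and has first kernel $-e^{-v}$. After adding a multiple of it to $f$, we may assume
$$\int_0^\infty f_1(v,\eta)\,dv=0\qquad Q\text{-almost surely}.\tag{14}$$

**Step 4: an approximate solution on the Poisson space.** Put $R=R_2$ and $\bar f=\int_1^2R_sf\,ds/s$. By (12), $\bar f-(\log2)f\in\mathcal O$. It therefore suffices to show that $\bar f\in\mathcal O$.

Using (14), define
$$b(v,\eta)=\frac1v\int_0^vf_1(u,\eta)\,du=-\frac1v\int_v^\infty f_1(u,\eta)\,du.$$
The first expression and Hardy's inequality give $b\in L^2(\nu)$. The second expression and (13) give
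$$\int b(v,\eta)^2Q(d\eta)\le Ce^{-v/2},\qquad v\ge1.\tag{15}$$
In particular, $b\in L^1(\nu)$. Set $B=I_1(b)$ and $\beta=\int b\,d\nu$.

By (11), the first kernel of $\bar f$ is
$$\frac1v\int_v^{2v}f_1(u,\eta)\,du=2b(2v,\eta)-b(v,\eta).$$
Hence $\bar f=(R-1)B+G$, where $G$ lies in the chaoses of order at least two. Define
$$Y_L=B-\sum_{j=0}^{L-1}R^jG.$$
Step 1 and the mean ergodic theorem for Hilbert space contractions give
$$\|Y_L\|=o(L),\qquad(R-1)Y_L=\bar f-R^LG\to\bar f\quad\text{weakly}.\tag{16}$$

**Step 5: passing to a function of $T$.** The function
$$S_L=\sum_{j=0}^{L-1}R^j\bar f=R^LB-Y_L$$
is $T$-measurable. Also,
$$R^LB+\beta=\sum_i2^Lb(2^L\Gamma_i,\eta^i).$$
Introduce the cutoff
$$\chi_L=\Big(1-\frac2L\log_2^+(1/T_1)\Big)_+.$$
It vanishes unless every $\Gamma_i$ exceeds $2^{-L/2}$. The second-moment formula for Poisson sums and (15) give
$$\|\chi_L(R^LB+\beta)\|^2\le2^L\int_{v>2^{L/2}}b^2\,d\nu+\Big(\int_{v>2^{L/2}}|b|\,d\nu\Big)^2\to0.$$
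Therefore $\Phi_L=-\chi_L(S_L+\beta)$ belongs to $L^2(T)$ and satisfies
$$\|\Phi_L-\chi_LY_L\|\to0.\tag{17}$$

**Step 6: the cutoff almost commutes with $R$.** Let $\omega'=2\omega+\Xi_2'$. Then $T_1(\omega')=2\min(T_1(\omega),\mathcal E)$, with $\mathcal E$ standard exponential. Hence
$$|\chi_L(\omega')-\chi_L(\omega)|\le\frac2L\{1+\log_2^+(1/\mathcal E)\}.$$
For any $F\in L^2(\Xi)$,
$$\{R(\chi_LF)-\chi_LRF\}(\omega)=2E\big[\{\chi_L(\omega')-\chi_L(\omega)\}F(\omega')\big].$$
Apply Cauchy–Schwarz for fixed $\omega$, and then integrate over $\omega$. This yields
$$\|R(\chi_LF)-\chi_LRF\|\le C\|F\|/L.\tag{18}$$

By (16), (17) and (18),
$$(R-1)\Phi_L=\chi_L(\bar f-R^LG)+o_{L^2}(1).$$
Since $\chi_L\to1$ boundedly, the right side converges weakly to $\bar f$. Because $R1=2$, taking expectations gives $E\Phi_L\to0$.

Thus $(R-1)(\Phi_L-E\Phi_L)$ converges weakly to $\bar f$. These functions lie in $\mathcal O$, which is weakly closed. So $\bar f\in\mathcal O$. ∎

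## 6. Proof of Theorem 3

**Step 1: information along a path.** Consider a path with direction $h$ and score $\ell$. The kernels are bounded and smooth in $\theta$, so we may differentiate $\psi(\theta_\epsilon,P_{\theta_\epsilon,Q_\epsilon})=0$. This gives $Dh=-\langle\dot\psi,\ell\rangle$. Writing $\Pi_{\mathcal O}$ for orthogonal projection, Lemma 6 and (4) yield
$$\langle f_*,\ell\rangle=h,\qquad\mathcal I(h)=\|\Pi_{\mathcal O}\ell\|^2.\tag{19}$$

In the ideal experiment, the proof of (8) applies unchanged. With Lemma 6, it gives
$$\sqrt k(\hat\theta-\theta_0)=\sqrt k\,\mathbb P_nf_*+o_p(1).$$
Regularity follows from (19) and Le Cam's third lemma.

For the lower bound, we construct paths in every direction $h\in H$.

**Step 2: two directions are always available.** For $\lambda=(\lambda_1,\lambda_2)$ near $(1,1)$, replace $\Gamma_i$ by $(\Gamma_i/\lambda_1)^{1/\lambda_2}$. Draw the marks from $(1+\epsilon g)Q$. Form the $m$ smallest products and apply $q_{\theta_0}$.

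The result has law $P_{\theta,Q'}$, where $\Lambda_\theta=\lambda_1\Lambda_{\theta_0}^{\lambda_2}$ and $Q'$ is the law of the perturbed marks raised to the power $\lambda_2$. The first $m$ marked points have density
$$(\lambda_1\lambda_2)^me^{-\lambda_1v_m^{\lambda_2}}\prod_{i\le m}v_i^{\lambda_2-1}\{1+\epsilon g(\eta^i)\},\qquad v_1<\dots<v_m,\tag{20}$$
with respect to $\nu^m$. This family is DQM. A fixed measurable map preserves DQM, and the new score is the conditional expectation of the old one [16].

We obtain paths with scores $\ell_h+\tau_g$. Here $h$ ranges over a two-dimensional subspace $H_0$, and $\ell_h$ is linear in $h$. By (19), $H_0\subset H$. In the Fréchet model, $H_0$ is the whole parameter space. Only the GEV case with $H=\mathbb R^3$ remains.

**Step 3: the third direction.** Suppose first that $\gamma_0\ne0$. The directions in $H_0$ fix the finite endpoint of the GEV law, so the location direction $e_\mu$ is not in $H_0$. We show that $\mathcal I(e_\mu)<\infty$ forces the location family of $P$ to be DQM.

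By (1) and (3), row $(2,j)$ of $De_\mu$ equals
$$(2^{-\gamma_0}-1)\,E\sum_lT_l^{1+\gamma_0}\partial_l\phi_j(T).$$
By (4), $|c^\top De_\mu|\le\mathcal I(e_\mu)^{1/2}\|c^\top\dot\psi\|$. Also, $\|R_2-1\|\le3$. Put $u=\phi\circ\Lambda_{\theta_0}$ and use the density of the span of the $\phi_j$. This gives
$$\Big|E\sum_l\partial_lu(X)\Big|\le C\|u(X)\|\tag{21}$$
for every smooth $u$ with compact support in $\{0<\Lambda_{\theta_0}<\infty\}^m$.

Inequality (21) extends to all $u\in C_c^\infty(\mathbb R^m)$. To see this, cut $u$ off within distance $\epsilon$ of the endpoint. The error is $O(1/\epsilon)$ times the probability that some $X_l$ lies within $2\epsilon$ of the endpoint. For $\gamma_0<0$, this probability is $O(\epsilon^{1/|\gamma_0|})$. For $\gamma_0>0$, it is at most $\Pr(\Gamma_m\ge c\epsilon^{-1/\gamma_0})$. Both are $o(\epsilon)$, since $\gamma_0>-1$.

By the Riesz representation theorem, $E\sum_l\partial_lu(X)=E[u(X)\ell(X)]$ for some $\ell\in L^2(P)$. Disintegrate $P$ given the spacings $d=(X_1-X_l)_{l\ge2}$, and test with products $u_1(x_1)u_2(d)$. For almost every $d$, the conditional law $P_d$ of $X_1$ has distributional derivative $-\ell P_d$. It therefore has an absolutely continuous density $p_d$, and $\sqrt{p_d}$ has weak derivative $-\ell\sqrt{p_d}/2$.

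This derivative is square integrable jointly in $(x_1,d)$. Translation of $\sqrt{p_d(x_1)}$ in $x_1$ is therefore differentiable in $L^2$, which is the required DQM property.

Let $\Psi_\epsilon(x)=x+\epsilon$ if $\gamma_0\ne0$, and let $\Psi_\epsilon(x)=(e^{\epsilon x}-1)/\epsilon$ if $\gamma_0=0$. Applied coordinatewise, these maps send the laws of Step 2 to laws in the model. The family $\Psi_\epsilon P$ is DQM, by the preceding argument or, at $\gamma_0=0$, by hypothesis. Call its score $\ell$.

Let $P_\epsilon$ be a path from Step 2 with score $\tau$, and let $c\in\mathbb R$. Then
$$\sqrt{d\Psi_{c\epsilon}P_\epsilon}=\Big(1+\frac\epsilon2\,\tau\circ\Psi_{c\epsilon}^{-1}\Big)\sqrt{d\Psi_{c\epsilon}P}+o_{L^2}(\epsilon).$$
Moreover, $(\tau\circ\Psi_{c\epsilon}^{-1})\sqrt{d\Psi_{c\epsilon}P}\to\tau\sqrt{dP}$ in $L^2$. This is clear for $\tau\in C_c$, and it extends to $L^2(P)$ by isometry. So $\Psi_{c\epsilon}P_\epsilon$ is a path with score $c\ell+\tau$.

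**Step 4: conclusion.** In every case we now have a linear tangent space
$$\dot{\mathcal P}=\{\ell_h+\tau_g:\ h\in H,\ g\text{ bounded and centred}\}.$$
By Theorem 2,
$$\tilde\ell_h:=\Pi_{\mathcal O}\ell_h=\ell_h-\Pi_{\mathcal T}\ell_h,$$
so $\tilde\ell_h$ lies in the closure of $\dot{\mathcal P}$. The coordinates of $f_*$ lie in $\mathcal O$. Hence (5) and (19) give
$$\|y^\top f_*\|^2=\sup_{h\in H}\{2\langle y^\top f_*,\tilde\ell_h\rangle-\|\tilde\ell_h\|^2\}=\|y^\top f_*\|^2-\inf_{h\in H}\|y^\top f_*-\tilde\ell_h\|^2.$$
Thus the coordinates of $f_*$ lie in the closure of $\dot{\mathcal P}$.

By (19), $f_*$ is also a *gradient*: its inner product with each score is the direction of the path. A gradient in the closed tangent space is the efficient influence function. The convolution theorem [22, Theorem 25.20] states that its covariance is that of a Gaussian factor in the limit law of every regular estimator. ∎

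In particular, $f_*$ is the projection of every other gradient onto the closed tangent space. We use this below.

## 7. Proofs of Theorem 4 and Proposition 5

### Theorem 4(a)

For $m\le m'$, the function $f_*^{(m)}$ is a gradient in the top-$m'$ model. Its projection onto the closed tangent space is $f_*^{(m')}$. Hence
$$\operatorname{Cov}(f_*^{(m)},f_*^{(m')})=\Sigma^{(m')}.$$
The successive differences are therefore uncorrelated, with the stated covariances. Section 4, applied to the stacked expansions (8), gives joint normality. ∎

### Theorem 4(b)

In both cases $\mathcal T=\{0\}$, so $\mathcal O=L_0^2(P)$ by Theorem 2. The classical densities are DQM in the stated range. Indeed, their square roots are absolutely continuous along lines in $\theta$, and their Fisher information is finite and continuous [3, 21]. By (19), $\mathcal I$ is the Fisher information. Now apply (5). ∎

### Theorem 4(c)

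It suffices to construct a gradient for the shape with variance $O(1/m)$. Constants below do not depend on $m$.

The count $N_t=\#\{(i,j):\Gamma_i\eta^i_j\le t\}$ is compound Poisson, with rate $t$ and jumps distributed as $K$. The truncated count $N_t\wedge m$ is observed: it is the number of $X_l\ge q_{\theta_0}(t)$.

Let $\pi$ be the law of $K\wedge m$. The probabilities of $N_1\wedge m$ determine $\pi$ through a smooth triangular system. Hence $\pi$ has a derivative $\dot\pi$ along each path.

For a function $F$ on $\mathbb N_0$ that is constant from $m$ onwards, put $\Delta_tF(l)=E[F(N_t+l)-F(N_t)]$. Consider a path with direction $h$ and score $\ell$. Differentiating a compound Poisson expectation in its jump rates gives
$$\langle F(N_t),\ell\rangle=t\,\zeta_h(t)\,\pi(\Delta_tF)+t\,\dot\pi(\Delta_tF).\tag{22}$$

Let $t_i=2^{-i}m/(4EK)$ for $i=0,1,2$. By (3) and its Fréchet analogue, there are constants $c_i$, independent of $m$, such that
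$$\sum_ic_i=0,\qquad\sum_ic_i\zeta_h(t_i)=h_{\rm shape}\quad\text{for all }h.$$
In the GEV model with $\gamma_0\neq0$, choose them to annihilate $1$ and $t^{\gamma_0}$. For $\gamma_0=0$, use a second difference. In the Fréchet model, use a first difference.

Let $d_i=\Delta_{t_i}F$ for $F(l)=l\wedge m$. Put
$$Y=\sum_ic_i\frac{N_{t_i}\wedge m}{t_i\,\pi(d_i)},\qquad a(l)=\sum_ic_i\frac{d_i(l)}{\pi(d_i)}.$$
Then $a(0)=0$ and $\pi(a)=0$. By (22),
$$\langle Y,\ell\rangle=h_{\rm shape}+\dot\pi(a).$$

We cancel the last term by decompounding, in the spirit of [1]. With $K_1,K_2,\ldots$ independent copies of $K$, set
$$F^*(l)=e\sum_{j\ge0}\frac{(-1)^j}{j!}\,Ea(l+K_1+\dots+K_j).$$
This function is constant from $m$ onwards and satisfies $EF^*(l+N_1)=a(l)$. Thus $\Delta_1F^*=a$, and (22) gives $\langle F^*(N_1),\ell\rangle=\dot\pi(a)$. After centring, $Y-F^*(N_1)$ is therefore a gradient for the shape.

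It remains to bound its variance. Since $EN_{t_i}\le m/4$, Chebyshev's inequality gives $\Pr(N_{t_i}>m/2)=O(1/m)$. We always have $0\le d_i(l)\le l$, and for $l\le m/2$ we have $d_i(l)\ge l(1-C/m)$. Consequently $\pi(d_i)=EK+O(1/m)$, and
$$\operatorname{Var}Y=O(1/m),\qquad|a(l)|\le Cl\{m^{-1}+1(l>m/2)\}.$$
Finally, $|F^*(l)|\le e^2E|a(l+N_1)|$. Since $EN_2^3<\infty$,
$$EF^*(N_1)^2\le e^4Ea(N_2)^2=O(1/m).\qquad∎$$

### Theorem 4(d)

Use the coordinates $\lambda$ of (20), in which $\lambda_2=\alpha/\alpha_0$. Let $u(t)=(1,1+\log t)^\top$ and
$$M(t)=\sum_{\Gamma_i\le t}u(\Gamma_i)-\int_0^tu(v)\,dv.$$
This is a martingale in the filtration generated by all the marks and by the $\Gamma_i$ up to time $t$. The score of (20) for $\lambda$ is $M(\Gamma_m)$. The variable $T_m\le\Gamma_m$ is a stopping time, and $T$ is known at that time.

For discrete $Q$, ratios within a cluster lie in a fixed countable set. Ratios between different clusters almost surely avoid this set. Hence $T$ determines all $\Gamma_i\le T_m$, and $M(T_m)$ is a function of $T$. By optional stopping, the observed score is $M(T_m)$.

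This score has mean zero given the marks, so it is orthogonal to $\mathcal T$. By Theorem 2 and (19), the efficient information is
$$\operatorname{Cov}M(T_m)=\int_0^\infty u(t)u(t)^\top\Pr(T_m>t)\,dt.$$
Taking a Schur complement gives the formula.

If $EK<\infty$, then $N_t/t\to EK$ in probability, so $T_m/m\to1/EK$ in probability. Substitute $t=mv$ and apply dominated convergence, using $T_m\le\Gamma_m$. The minimized integral is asymptotic to $(m/EK)\operatorname{Var}(\log U)=m/EK$.

Under independence, $\Pr(T_m>t)/m$ is the density of $U\Gamma_{m+1}$. The logarithm of this variable has variance $1+\sum_{j>m}j^{-2}$, which gives the tabulated values. ∎

### Proposition 5

The density of $T_2$ is $(1-\rho_0+\rho_0t)e^{-t}$, so the equations (2) hold at the true $\rho_0$. Replacing $\hat\rho_0$ by $\rho_0$ changes the estimator by $\tilde O_p(k^{-1/2-\delta})$. Sections 3 and 4 then apply unchanged, with a larger set $\mathcal C_y$. Thus $\Sigma'\preceq\Sigma$.

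The estimator of [2, Section 4.3] has a square-integrable influence function of the form $u_1(X_1)+u_2(X_2)$, with both terms centred. At fixed $\rho_0$, it is a smooth, Fisher-consistent functional of the two margins. Let $\ell_1,\ell_2$ be the marginal scores for $\theta$ at fixed $\rho_0$. Differentiating the Fisher-consistency identity gives
$$E[u_1\ell_1^\top]+E[u_2\ell_2^\top]=\mathrm{Id}.$$

For our equations involving only margin $i$, we have $D=-E[\dot\psi\,\ell_i^\top]$. Approximate each $y^\top u_i$ in $L^2$ by centred linear combinations of the $w_j(T_i)$. This produces finitely supported vectors $c$ with
$$c^\top\dot\psi\to y^\top(u_1+u_2),\qquad D^\top c\to-y.$$
Adding the vanishing term $(y+D^\top c)^\top f_{J_0}$ puts these approximations in $\mathcal C_y$. So $y^\top(u_1+u_2)$ lies in the closure of $\mathcal C_y$. By Lemma 6, its variance is at least $y^\top\Sigma'y$. ∎
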